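# Short proofs of the Luo–Mattingly theorems on selection at two scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo and Mattingly proved three theorems about a two-level Moran model: a deterministic scaling limit, the long-time behaviour of that limit, and a Fleming–Viot scaling limit. We give a short proof of each at full strength. The first follows from one almost conserved quantity and Doob's inequality, with no tightness or Gronwall argument. The second follows from one formula for the moments. In the third, an elementary moment estimate replaces duality and the Girsanov transform.

## 1. The model and the theorems

Let $\mathcal P$ be the compact space of probability measures on $[0,1]$ with the weak topology. We write $x$ for the identity function, $\|\cdot\|$ for the supremum norm, and
$$v(f)=\int f\,dv,\qquad \operatorname{Cov}_v(f,g)=v(fg)-v(f)v(g),\qquad \operatorname{Var}_v(f)=\operatorname{Cov}_v(f,f).$$
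By Weierstrass's theorem, convergence in $\mathcal P$ is the same as convergence of all moments. It is therefore metrized by
$$d(v,v')^2=\sum_{k\ge1}2^{-k}\big(v(x^k)-v'(x^k)\big)^2 .$$

Luo's model [11] has $m$ groups of $n$ individuals. The state of group $i$ is the fraction $x_i\in\{0,1/n,\dots,1\}$ of its members that carry the group-beneficial trait. The parameters are $s,r\ge0$ and $w>0$, and the transitions are:

- $x_i\to x_i+1/n$ at rate $nx_i(1-x_i)$;
- $x_i\to x_i-1/n$ at rate $(1+s)nx_i(1-x_i)$;
- $x_i\to x_j$ at rate $(w/m)(1+rx_j)$, for each ordered pair $(i,j)$.

Let $X_t=\frac1m\sum_i\delta_{x_i(t)}$. Throughout, $m,n\to\infty$ along a sequence, and $X_0\to\mu_0\in\mathcal P$ in probability. This covers the hypothesis of [12] that the $x_i(0)$ are i.i.d. with law tending to $\mu_0$, because $X_0(f)$ then has variance at most $\|f\|^2/m$.

**Theorem 1 (deterministic limit).** *Fix $s,w>0$ and $r\ge0$, and put $\lambda=wr/s$. The equation*
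$$\frac{d}{dt}\mu_t(f)=-\mu_t\big(x(1-x)f'\big)+\lambda\operatorname{Cov}_{\mu_t}(x,f),\qquad f\in C^1[0,1],\tag{1}$$
*has a unique $\mathcal P$-valued solution starting at $\mu_0$. For every $T$,*
$$\sup_{t\le T}d(X_{t/s},\mu_t)\to0\quad\text{in probability}.$$
*In particular, $(X_{t/s})$ converges weakly to $(\mu_t)$ in $D([0,T],\mathcal P)$.*

**Theorem 2 (long-time behaviour).** *Let $(\mu_t)$ solve (1), and put $F(y)=\mu_0(\{x\ge1-y\})$ for $y\ge0$. As $t\to\infty$:*

*(a) If $\mu_0(\{1\})>0$ and $\lambda>0$, then $\mu_t\to\delta_1$.*

*(b) If $F(\varepsilon)=0$ for some $\varepsilon>0$, then $\mu_t\to\delta_0$.*

*(c) Suppose $y^{-\alpha}F(y)\to C$ as $y\downarrow0$, where $\alpha,C\in(0,\infty)$. Then $\mu_t\to\mathrm{Beta}(\lambda-\alpha,\alpha)$ if $\alpha<\lambda$, and $\mu_t\to\delta_0$ if $\alpha\ge\lambda$.*

**Theorem 3 (Fleming–Viot limit).** *Let $s=\sigma/n$ and $r=\rho/m$ with $\sigma,\rho\ge0$ fixed, and suppose $wn/m\to\gamma\in[0,\infty)$. For $f\in C^2[0,1]$ put*
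$$B_f(v)=v\big(x(1-x)(f''-\sigma f')\big)+\gamma\rho\operatorname{Cov}_v(x,f),\qquad Q_f(v)=2\gamma\operatorname{Var}_v(f).$$
*There is a continuous $\mathcal P$-valued process $\nu$, unique in law, such that $\nu_0=\mu_0$ and each*
$$N_t(f)=\nu_t(f)-\nu_0(f)-\int_0^tB_f(\nu_u)\,du$$
*is a martingale in the filtration of $\nu$, with quadratic variation $\int_0^tQ_f(\nu_u)\,du$. For every $T$, $(X_{nt})$ converges weakly to $\nu$ in $D([0,T],\mathcal P)$.*

These are Theorems 1, 3 and 4 of the arXiv version of [12]. There $n/m\to\theta$, so $\gamma=w\theta$, and covariances are written as integrals against $v(dx)(\delta_x(dy)-v(dy))$. Using only positive test functions in (1), as [12] does, makes no difference, since adding a constant to $f$ changes neither side. The condition $\lambda>0$ in Theorem 2(a) is implicit in [12]. It is needed, because $\mu_t(\{1\})$ is constant when $\lambda=0$.

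## 2. Previous proofs and what is new

The theorems are due to Luo and Mattingly. The contribution of this paper is the proofs.

**Theorem 1.** The proof in [12] establishes tightness in Skorokhod space, identifies subsequential limits, and proves uniqueness by a Gronwall estimate in total variation. The equation is solved separately by characteristics. Velleret [13] treats an intermediate scaling by the same scheme, after linearizing with an exponential integrating factor.

That factor is standard for Feynman–Kac particle systems; see Del Moral and Miclo [7], and [2] for recent estimates for Moran models. The usual martingale argument there uses a different backward test function for each terminal time. To obtain Theorem 1 from it, one must still control whole paths and let $n\to\infty$.

We borrow the integrating factor and use the fact that the linear evolution here is a *group*. Running it in reverse gives a single quantity that is conserved by (1) and almost conserved by the chain, at all times at once. This yields the solution formula, uniqueness and uniform convergence together.

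**Theorem 2.** The proof in [12] uses a different argument for each of the three limits. They involve a lemma on integrable functions with bounded derivative, a case split on whether $\int_0^\infty\mu_t(x)\,dt$ is finite, and Lebesgue–Stieltjes integration by parts. Cooney [3] treated other solvable replication rates. Cooney and Mori [4] treated general $C^1$ rates by estimates along characteristics.

We observe that every moment of $\mu_t$ is, up to $O(e^{-t})$, a ratio of two generalized Stieltjes transforms of $\mu_0$. All cases, including the critical case $\alpha=\lambda$, can be read off from this ratio. The asymptotics we need are a classical Abelian calculation, which we include.

**Theorem 3.** For uniqueness, [12] quotes two substantial results: well-posedness of the neutral Fleming–Viot martingale problem, and Dawson's Girsanov theorem [5]. The other established route constructs a dual process [8]. Dawson [6] does this for general two-level models, using function-valued and set-valued duals.

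We keep the standard compactness argument for existence, and prove uniqueness directly from the moment equations. Their neutral part is the familiar coalescent rate matrix that underlies those duals. We control selection by a short-time iteration of the kind used for the Ovsyannikov theorem and for Lanford's hierarchy of correlation functions. No theorem about Fleming–Viot processes [9] is used.

**Tools.** We use no result of [12]. Apart from elementary analysis, Theorem 1 needs only Dynkin's formula for finite chains and basic $L^2$ martingale estimates. Theorem 3 also uses Itô's formula, the Prokhorov and Skorokhod representation theorems, and Aldous's criterion, which is stated in Section 6.

## 3. Drift and variance of the chain

For a state $v$ of $X$, let $b_f(v)$ be the sum over all transitions of the rate times the change in $v(f)$. Let $q_f(v)$ be the same sum with the change squared. Dynkin's formula says that, if $f_t(x)$ is $C^1$ in $t$, then
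$$X_t(f_t)-X_0(f_0)-\int_0^t\big[X_u(\partial_uf_u)+b_{f_u}(X_u)\big]\,du\tag{2}$$
is a martingale with predictable quadratic variation $\int_0^tq_{f_u}(X_u)\,du$.

At interior grid points put
$$\nabla_nf(x)=n\big[f(x)-f(x-\tfrac1n)\big],\qquad \Delta_nf(x)=n^2\big[f(x+\tfrac1n)-2f(x)+f(x-\tfrac1n)\big].$$
The move $x_i\to x_j$ changes $v(f)$ by $(f(x_j)-f(x_i))/m$. Summing over the three kinds of moves gives
$$b_f(v)=v\big(x(1-x)\,[n^{-1}\Delta_nf-s\nabla_nf]\big)+wr\operatorname{Cov}_v(x,f).\tag{3}$$

The moves $x_i\to x_j$ contribute $\frac wm\iint(1+ry)(f(y)-f(x))^2\,v(dx)v(dy)$ to $q_f(v)$. The other moves have total rate at most $mn(2+s)/4$, and each changes $v(f)$ by at most $\|f'\|/(mn)$. Hence
$$0\le q_f(v)-\frac{2w}{m}\operatorname{Var}_v(f)\le\Big(\frac{wr}{m}+\frac{2+s}{4mn}\Big)\|f'\|^2.\tag{4}$$

## 4. Proof of Theorem 1

Put $Hf=-x(1-x)f'+\lambda xf$. Then (1) reads
$$\tfrac{d}{dt}\mu_t(f)=\mu_t(Hf)-\lambda\mu_t(x)\mu_t(f).$$
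For all $t\in\mathbb R$ define
$$\phi_t(x)=\frac{xe^{-t}}{1-x+xe^{-t}},\qquad P_tf(x)=\frac{f(\phi_t(x))}{(1-x+xe^{-t})^{\lambda}}=f(\phi_t(x))\,e^{\lambda\int_0^t\phi_u(x)\,du}.$$
Since $\phi$ is the flow of $\dot x=-x(1-x)$, we have $P_tP_u=P_{t+u}$. Differentiating at $u=0$ gives $\partial_tP_tf=P_tHf=HP_tf$ for $f\in C^1$. As $H1=\lambda x$, the quotient rule shows that
$$\mu_t(f)=\frac{\mu_0(P_tf)}{\mu_0(P_t1)}\tag{5}$$
defines a $\mathcal P$-valued solution of (1).

For any càdlàg path $(v_t)$ in $\mathcal P$, put
$$Z_t=\exp\Big(\lambda\int_0^tv_u(x)\,du\Big),\qquad Y_t(g)=Z_t\,v_t(g_t),\quad\text{where } g_t=P_{-t}g.$$
For $0\le t\le T$ we have
$$Y_t(P_tf)=Z_tv_t(f),\qquad 1\le Z_t\le e^{\lambda T},\qquad |Y_t(g)|\le e^{\lambda T}\|g\|.\tag{6}$$

**The equation conserves $Y$.** Let $(v_t)$ solve (1) with $v_0=\mu_0$, and let $g\in C^1$. The path $v$ is weakly continuous, and $t\mapsto g_t$ is differentiable in supremum norm with derivative $-Hg_t$. So the product rule applies, and the two $H$ terms cancel:
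$$\tfrac{d}{dt}v_t(g_t)=-\lambda v_t(x)\,v_t(g_t).$$
Thus $Y_t(g)=\mu_0(g)$ for all $t$. Taking $g=P_tf$ and $g=P_t1$ and dividing shows that $v$ is given by (5). This proves uniqueness.

**The chain almost conserves $Y$.** Now let $v_t=X_{t/s}$, and let $g$ be a polynomial. Then $g_t(x)$ is smooth on $[0,T]\times[0,1]$. By (2)–(4) and Taylor's theorem, the same cancellation gives
$$d\,v_t(g_t)=\big[-\lambda v_t(x)\,v_t(g_t)+O(1/n)\big]dt+dM_t,\qquad d\langle M\rangle_t=O(1/m)\,dt.$$
Here $M$ is a martingale, and the constants depend only on $g,T,s,r,w$. Hence $dY_t(g)=O(1/n)\,dt+Z_t\,dM_t$, and Doob's inequality gives
$$\mathbb E\sup_{t\le T}|Y_t(g)-X_0(g)|^2=O(n^{-2}+m^{-1}).\tag{7}$$

**Conclusion.** Fix $f\in C[0,1]$ and put
$$e_t(f)=Y_t(P_tf)-\mu_0(P_tf)=Z_tv_t(f)-\mu_0(P_tf).$$
The set $\{P_tf:0\le t\le T\}$ is compact in $C[0,1]$. For each $\varepsilon>0$ it therefore lies within $\varepsilon$ of a finite set $\mathcal G$ of polynomials. By (6),
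$$\sup_{t\le T}|e_t(f)|\le(e^{\lambda T}+1)\varepsilon+\max_{g\in\mathcal G}\,\sup_{t\le T}|Y_t(g)-\mu_0(g)|.$$
By (7) and $X_0\to\mu_0$, it follows that $\sup_{t\le T}|e_t(f)|\to0$ in probability. Finally,
$$|v_t(f)-\mu_t(f)|=\frac{|e_t(f)-\mu_t(f)e_t(1)|}{Z_t}\le|e_t(f)|+\|f\|\,|e_t(1)|.$$
Taking $f=x^k$ for each $k$ proves the theorem. ∎

## 5. Proof of Theorem 2

Put $\tau=e^t-1$ and $y=1-x$. Then
$$1-x+xe^{-t}=e^{-t}(1+\tau y),\qquad 0\le\frac1{1+\tau y}-\phi_t(x)=\frac{y}{1+\tau y}\le e^{-t}.$$
So (5) gives, for each integer $k\ge1$,
$$\Big|\mu_t(x^k)-\frac{S_{\lambda+k}}{S_\lambda}\Big|\le ke^{-t},\qquad\text{where}\quad S_p=\int\frac{\mu_0(dx)}{(1+\tau(1-x))^{p}}.\tag{8}$$

**(a)** By bounded convergence, $S_p\to\mu_0(\{1\})>0$ for every $p>0$. Hence $\mu_t(x)\to1$, so $\mu_t\to\delta_1$.

**(b)** Here $S_{\lambda+1}\le S_\lambda/(1+\tau\varepsilon)$. Hence $\mu_t(x)\to0$, so $\mu_t\to\delta_0$.

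**(c)** For $p>0$ we have $(1+\tau y)^{-p}=\int_{\tau y}^\infty p(1+u)^{-p-1}du$. Fubini's theorem gives
$$\tau^\alpha S_p=\int_0^\infty\frac{p\,\tau^\alpha F(u/\tau)}{(1+u)^{p+1}}\,du .$$
The quantity $\tau^\alpha F(u/\tau)$ tends to $Cu^\alpha$. It is at most $Ku^\alpha$, where $K=\sup_{y>0}y^{-\alpha}F(y)<\infty$. Using dominated convergence when $p>\alpha$ and Fatou's lemma when $p\le\alpha$, we get
$$\tau^\alpha S_p\longrightarrow C\int_0^\infty\frac{p\,u^\alpha\,du}{(1+u)^{p+1}}=\begin{cases}C\,\Gamma(\alpha+1)\,\Gamma(p-\alpha)/\Gamma(p),&p>\alpha,\\ \infty,&0<p\le\alpha.\end{cases}$$
Also $\tau^\alpha S_0=\tau^\alpha\to\infty$.

If $\alpha<\lambda$, then (8) gives
$$\mu_t(x^k)\to\prod_{j=0}^{k-1}\frac{\lambda-\alpha+j}{\lambda+j}\qquad\text{for every }k.$$
These are the moments of $\mathrm{Beta}(\lambda-\alpha,\alpha)$.

If $\alpha\ge\lambda$, take an integer $k>\alpha$. Then $\tau^\alpha S_{\lambda+k}$ has a finite limit while $\tau^\alpha S_\lambda\to\infty$. Hence $\mu_t(x^k)\to0$, so $\mu_t\to\delta_0$. ∎

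*Remark.* Formula (5) defines a continuous semiflow on $\mathcal P$, so the limit of any convergent trajectory is a fixed point. Taking $F(y)=y^\alpha$ on $[0,1]$ recovers the fact, also proved in [12], that $\mathrm{Beta}(\lambda-\alpha,\alpha)$ is stationary for $0<\alpha<\lambda$.

## 6. Proof of Theorem 3

Put $\xi_t=X_{nt}$. We show that these processes are tight in $D([0,\infty),\mathcal P)$, that every limit point is a continuous solution of the martingale problem, and that solutions are unique in law. By Prokhorov's theorem this gives existence and convergence. Since the limit is continuous, convergence also holds on each $[0,T]$.

### Tightness and limit points

By (3), (4) and Taylor's theorem, for $f\in C^2$,
$$nb_f-B_f\to0\quad\text{and}\quad nq_f-Q_f\to0,\qquad\text{uniformly over the states of the chain}.\tag{9}$$
In particular $nb_f$ and $nq_f$ are uniformly bounded. For a bounded stopping time $\kappa$, (2) therefore gives
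$$\mathbb E\big(\xi_{\kappa+h}(f)-\xi_\kappa(f)\big)^2\le C_f(h+h^2).$$
Taking $f=x^k$ for each $k$ shows that $\mathbb E\,d(\xi_{\kappa+h},\xi_\kappa)^2\to0$ as $h\to0$, uniformly in $m,n,\kappa$.

Aldous's criterion ([1]; see [10, Ch. 16] for metric spaces) states the following. A sequence of càdlàg processes $\xi^j$ in a compact metric space is tight if $d(\xi^j_{\kappa_j+h_j},\xi^j_{\kappa_j})\to0$ in probability for all uniformly bounded stopping times $\kappa_j$ and all positive constants $h_j\to0$. So our sequence is tight.

Each jump of $\xi$ has $d$-size at most $1/m$, so every limit point $\nu$ is continuous. Also $\nu_0=\mu_0$. By Skorokhod's representation we may assume that, along a subsequence, $\xi\to\nu$ almost surely and locally uniformly.

Consider the martingale (2) at time $nt$, with $f$ independent of time, and its square minus its predictable quadratic variation. By (9), these converge boundedly to $N_t(f)$ and $N_t(f)^2-\int_0^tQ_f(\nu_u)\,du$. The martingale identities, tested against continuous functions of finitely many earlier states, pass to the limit. Thus $\nu$ is a solution.

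### Uniqueness

Write $a_k=v(x^k)$, so that $a_0=1$. A *monomial* is a function $J=a_{k_1}\cdots a_{k_\ell}$ on $\mathcal P$, with $\ell\ge0$ and all $k_i\ge1$. Its *degree* is $\sum_i k_i$. Monomials take values in $[0,1]$, and there are finitely many of each degree. By the Stone–Weierstrass theorem they span a dense subspace of $C(\mathcal P)$.

For any solution $\nu$, polarization gives
$$d\langle N(x^j),N(x^k)\rangle_t=2\gamma\,(a_{j+k}-a_ja_k)(\nu_t)\,dt.$$
By Itô's product rule, $J(\nu_t)-\int_0^t(GJ+RJ)(\nu_u)\,du$ is a martingale, where
$$GJ=\sum_ik_i(k_i-1)\,(a_{k_i-1}-a_{k_i})J_i+2\gamma\sum_{i<j}(a_{k_i+k_j}-a_{k_i}a_{k_j})J_{ij},$$
$$RJ=\sum_i\big[\sigma k_i\,(a_{k_i+1}-a_{k_i})+\gamma\rho\,(a_{k_i+1}-a_1a_{k_i})\big]J_i .$$
Here $J_i$ and $J_{ij}$ denote $J$ with the indicated factors omitted. For $p\ge1$ and $\deg J\le p$, these formulas show two things.

1. $GJ$ is a nonnegative combination of differences $J'-J$, where $J'$ is a monomial of degree at most $p$. So $G$ defines a Markov rate matrix on this finite set of monomials, and $e^{tG}$ is a contraction in the maximum norm.
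2. $RJ$ is a combination of monomials of degree at most $p+1$. The absolute values of its coefficients sum to at most $cp$, where $c=2(\sigma+\gamma\rho)$.

Let $\nu$ and $\nu'$ be two solutions. Suppose their joint laws agree at times $0=t_0<\dots<t_i$, as they do for $i=0$. Let $W:\mathcal P^{i+1}\to[0,1]$ be Borel. For $t\ge t_i$ put
$$z_J(t)=\mathbb E\big[W(\nu_{t_0},\dots,\nu_{t_i})J(\nu_t)\big]-\mathbb E\big[W(\nu'_{t_0},\dots,\nu'_{t_i})J(\nu'_t)\big],$$
$$E_p(t)=\max_{\deg J\le p}|z_J(t)|\le1 .$$
Then $z(t_i)=0$ and $\dot z=Gz+Rz$. Apply variation of constants to the finitely many coordinates of degree at most $p$. Facts 1 and 2 give
$$E_p(t)\le cp\int_{t_i}^tE_{p+1}(u)\,du .$$
Iterating $j$ times and using $E_{p+j}\le1$,
$$E_p(t)\le\binom{p+j-1}{j}\big(c(t-t_i)\big)^j .$$
The binomial coefficient is a polynomial in $j$. Letting $j\to\infty$ gives $z(t)=0$ whenever $c(t-t_i)\le\frac12$. The length of this interval does not depend on $p$, so repeating the argument gives $z(t)=0$ for all $t\ge t_i$.

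Since $W$ is arbitrary and the monomials span a dense subspace, the joint laws agree at $t_0,\dots,t_i,t_{i+1}$ for any $t_{i+1}>t_i$. By induction all finite-dimensional distributions of $\nu$ and $\nu'$ agree. ∎
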